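\documentclass[leqno,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\def\hook{\upharpoonright}
\def\ZFC{\mathsf{ZFC}}
\def\MA{\mathsf{MA}}
\def\BA{\mathsf{BA}}
\def\CH{\mathsf{CH}}
\def\Hit{\mathsf{Hit}}
\def\Cov{\mathsf{Cov}}
\def\baire{\omega^\omega}
\def\cc{2^{\aleph_0}}
\def\mfp{\mathfrak{p}}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\cf{{\rm cf}}
\def\dom{{\rm dom}}
\def\lex{<_{\rm lex}}

\title[The Higher Baumgartner Axiom and Large Cardinals]{The Higher Baumgartner Axiom with Martin's Axiom Requires Large Cardinals}
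\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baumgartner asked whether all $\aleph_2$-dense sets of reals can be isomorphic. We show that, unlike its $\aleph_1$ version, this statement has large cardinal strength in the presence of Martin's Axiom. If $\aleph_2 \leq \kappa < \mfp$ and all $\kappa$-dense sets of reals are isomorphic, then $\omega_2$ is weakly compact in $L$. If moreover $\kappa \geq \aleph_3$, then $0^\sharp$ exists. We also prove, with no forcing axiom, that the principle $(**)$ which Moore and Todor\v{c}evi\'c proposed as a route to Baumgartner's problem refutes $\square(\omega_2)$. Hence the two halves of $(**)$ isolated by Krueger, each consistent relative to $\ZFC$, cannot be combined without a weakly compact cardinal.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extension of {\em Baumgartner's axiom} to cardinals above $\aleph_1$. We begin with the statement in question.

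\begin{definition}
Let $\kappa \leq \cc$ be an infinite cardinal. A subset of $\R$ or $\baire$ is $\kappa$-{\em dense} if it has exactly $\kappa$ points in each nonempty open set. The axiom $\BA_\kappa$ asserts that any two $\kappa$-dense subsets of $\R$ are order isomorphic.
\end{definition}

Baumgartner \cite{Baum73} proved $\BA_{\aleph_1}$ consistent, and Abraham, Rubin and Shelah \cite{ARS85} obtained it with $\cc > \aleph_2$. Neither proof uses large cardinals, and Martin's Axiom can be forced along the way. Baumgartner \cite{Baum82} asked about $\BA_{\aleph_2}$. The main advance on his question is due to Moore and Todor\v{c}evi\'c \cite{MT} and rests on the following principle.

\begin{definition}
The principle $(**)$ asserts that for each family $\mathcal F$ of at most $\aleph_2$ injections from $\omega_2$ to $\omega_2$ there is an injection $h:\omega_2 \to \omega_2$ such that every $f \in \mathcal F$ has a countable set $D \subseteq \omega_2$ satisfying the following.
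\begin{enumerate}
\item $f(\alpha) \neq h(\alpha)$ for all $\alpha \notin D$.
\item $f(h(\alpha)) \neq h(\beta)$ for all distinct $\alpha, \beta \notin D$.
\end{enumerate}
The principle $(*)$ is the same statement without (2).
\end{definition}

They showed that $(**)$, together with $\cc \leq \aleph_2$ and $2^{\aleph_2} = \aleph_3$, yields a ccc extension satisfying $\MA_{\aleph_2} + \BA_{\aleph_2}$. A consistency proof for $(**)$ from large cardinals was anticipated in \cite[Section 5]{MT}. Recently Krueger \cite{Krueger} factored $(**)$ into two statements $(A)$ and $(B)$, each of which is consistent with $\CH$ relative to $\ZFC$ alone. This leaves open whether large cardinals are needed at all, either for $(**)$ or for $\MA_{\aleph_2} + \BA_{\aleph_2}$. We know of no earlier lower bound for either. We prove that large cardinals are needed for both, and that the $\sigma$-centered fragment of $\MA$ is already responsible.

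\begin{theorem}[See Section \ref{strength}] \label{mainintro}
Suppose that $\aleph_2 \leq \kappa < \mfp$ and that $\BA_\kappa$ holds.
\begin{enumerate}
\item $\omega_2$ is weakly compact in $L$.
\item If $\kappa \geq \aleph_3$ then $0^\sharp$ exists.
\item If $\aleph_3 \leq \kappa < \aleph_{\omega_2}$ then there is an inner model with a proper class of strong cardinals.
\end{enumerate}
\end{theorem}

Thus, if $L$ has no weakly compact cardinal, no forcing extension of $L$ satisfies $\MA_\kappa + \BA_\kappa$ for any $\kappa \geq \aleph_2$. For the principles of Moore and Todor\v{c}evi\'c no assumption on $\mfp$ is required.

\begin{theorem} \label{starintro}
If $(*)$ holds then every stationary set of ordinals of countable cofinality below $\omega_2$ reflects, $\square(\omega_2)$ fails, and $\omega_2$ is weakly compact in $L$. The same conclusions therefore follow from $(**)$, and from the conjunction of Krueger's $(A)$ and $(B)$.
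\end{theorem}

Behind Theorem \ref{mainintro} is a construction of counterexamples.

\begin{theorem} \label{exampleintro}
Let $\kappa$ be a successor cardinal with $\aleph_2 \leq \kappa < \mfp$, and assume $\square(\kappa)$. Then there is a $\kappa$-dense $A \subseteq \R$ such that no linear order of size $\kappa$ embeds into both $A$ and its reverse. Moreover there are $2^\kappa$ pairwise nonisomorphic $\kappa$-dense sets of reals.
\end{theorem}

We take the use of isometries in the construction from Switzer's study \cite{Switzer} of Lipschitz variants of Baumgartner's axiom. There a map on $\baire$ is examined through its effect on the first level at which two points differ. In \cite[Section 2]{Switzer} isometries between two dense sets are ruled out by assembling each set from countably many pieces on which this level is constrained, and then finding two points in a single piece. Our decomposition of {\em maps} resembles this. Given $\kappa$ many increasing partial functions on $\kappa$, we place $\kappa$ inside $\baire$ so that each of them becomes a countable union of isometries preserving the lexicographic order. An order reversing map has countable intersection with every such function. The main new step is to show that, if $\square(\kappa)$ holds, the functions can be chosen so that every injection of size $\kappa$ has uncountable intersection with one of them.

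The closest earlier work is \cite{MT}. The idea of making prescribed injections piecewise monotone by forcing comes from that paper, where $(*)$ is derived from $\MA_{\aleph_2} + \BA_{\aleph_2}$. What Section \ref{isometries} adds is that for increasing functions a $\sigma$-centered poset suffices and the pieces can be taken to be isometries. Sets of size $\aleph_1$ which are far from their reverse in a model of $\MA$ go back to Avraham and Shelah \cite{AS81}. We stress that this paper proves lower bounds only, and that we have not removed the hypothesis $\kappa < \mfp$ from Theorem \ref{mainintro}.

After some preliminaries, we represent increasing functions by isometries in Section \ref{isometries}. Section \ref{hitting} introduces a hitting principle and shows that it refutes $(*)$ and, below $\mfp$, Baumgartner's axiom. Section \ref{square} derives the principle from a nonreflecting stationary set and from a square sequence. The three theorems above are proved in Section \ref{strength}, and Section \ref{questions} lists what remains open.

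\subsection{Preliminaries}

We follow \cite{Jech} for notation and \cite{Blass} for cardinal characteristics. The words {\em increasing} and {\em decreasing} are meant strictly, and functions are identified with their graphs. We write $S^\lambda_\theta$ for the set of ordinals below $\lambda$ of cofinality $\theta$. A set $T \subseteq \lambda$ {\em reflects at} $\delta < \lambda$ if $\cf(\delta) > \omega$ and $T \cap \delta$ is stationary in $\delta$.

\begin{definition}
Let $\lambda \geq \omega_2$ be regular. The principle $\square(\lambda)$ asserts that there is a sequence $\langle C_\alpha \mid \alpha < \lambda \text{ a limit}\rangle$ with the following properties.
\begin{enumerate}
\item $C_\alpha$ is club in $\alpha$.
\item If $\varepsilon < \alpha$ is a limit point of $C_\alpha$ then $C_\varepsilon = C_\alpha \cap \varepsilon$.
\item There is no {\em thread}, that is, no club $C \subseteq \lambda$ with $C \cap \varepsilon = C_\varepsilon$ for all limit points $\varepsilon < \lambda$ of $C$.
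\end{enumerate}
\end{definition}

The construction uses three standard results.

\begin{fact} \label{pfacts}
\begin{enumerate}
\item (Bell \cite{Bell}) Given fewer than $\mfp$ dense subsets of a $\sigma$-centered poset, some filter meets them all.
\item (See \cite{Blass}) If $\aleph_0 \leq \kappa < \mfp$ then $2^\kappa = \cc$.
\item (Hewitt--Marczewski--Pondiczery, see \cite[2.3.15]{Engelking}) If $|W| \leq \cc$ and $Z$ is countable and nonempty, then there are countably many functions from $W$ to $Z$ such that every finite partial function from $W$ to $Z$ is contained in one of them.
\end{enumerate}
\end{fact}

Large cardinals enter only in Section \ref{strength}, through the following.

\begin{fact} \label{innerfacts}
\begin{enumerate}
\item (Jensen, Todor\v{c}evi\'c, see \cite[(1.10)]{Todorcevic87}) If $\lambda \geq \omega_2$ is regular and $\square(\lambda)$ fails, then $\lambda$ is weakly compact in $L$.
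\item (Schimmerling \cite{Schimmerling}) If $\square(\omega_2)$ and Jensen's $\square_{\omega_2}$ both fail, then there is an inner model with a proper class of strong cardinals. As $\square_{\omega_2}$ implies $\square(\omega_3)$, this applies when $\square(\omega_2)$ and $\square(\omega_3)$ both fail.
\item (Jensen, Silver, see \cite[Chapter 18]{Jech}) If $0^\sharp$ does not exist, then every uncountable set of ordinals is contained in a constructible set of the same size. If $0^\sharp$ exists, then every uncountable cardinal is weakly compact in $L$.
\end{enumerate}
\end{fact}

\section{Increasing Isometries of Baire Space} \label{isometries}

For sequences $s, s'$ of natural numbers of the same length, finite or infinite, let $\Delta(s, s')$ be the least $k$ with $s(k) \neq s'(k)$, and let $\Delta(s,s) = \infty$. As in \cite{Switzer}, a partial map $h$ on $\baire$ is {\em Lipschitz} if $\Delta(h(x), h(x')) \geq \Delta(x, x')$ throughout its domain, and an {\em isometry} if equality always holds.

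\begin{definition}
Let $s, t, s', t'$ have the same length. The pairs $(s, t)$ and $(s', t')$ are {\em parallel} if $\Delta(s, s') = \Delta(t, t')$, and $s \lex s'$ holds exactly when $t \lex t'$.
\end{definition}

So a set of pairwise parallel pairs in $\baire \times \baire$ is an isometry which preserves the lexicographic order. If $(s,t)$ and $(s',t')$ are parallel and $s \neq s'$, then they stay parallel however the four sequences are extended to a common greater length.

\begin{lemma} \label{representation}
Let $\aleph_0 \leq \kappa < \mfp$ and let $\mathcal F$ be a family of at most $\kappa$ increasing partial functions from $\kappa$ to $\kappa$. There are distinct $x_\alpha \in \baire$, for $\alpha < \kappa$, and colorings $c_f : \dom(f) \to \omega$, for $f \in \mathcal F$, such that $(x_\alpha, x_{f(\alpha)})$ and $(x_{\alpha'}, x_{f(\alpha')})$ are parallel whenever $c_f(\alpha) = c_f(\alpha')$.
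\end{lemma}

\begin{proof}
Let $\P$ consist of the quadruples $p = (n_p, a_p, s_p, c_p)$ satisfying the following.
\begin{enumerate}
\item $n_p < \omega$, $a_p \subseteq \kappa$ is finite, and $s_p : a_p \to \omega^{n_p}$.
\item $c_p$ is a function into $\omega$ whose domain is a finite set of pairs $(f, \alpha)$ with $f \in \mathcal F$, $\alpha \in \dom(f)$ and $\alpha, f(\alpha) \in a_p$.
\item If $c_p(f, \alpha) = c_p(f, \alpha')$ then $(s_p(\alpha), s_p(f(\alpha)))$ and $(s_p(\alpha'), s_p(f(\alpha')))$ are parallel.
\end{enumerate}
Put $q \leq p$ if $n_q \geq n_p$, $a_q \supseteq a_p$, $c_q \supseteq c_p$ and $s_q(\alpha) \supseteq s_p(\alpha)$ for all $\alpha \in a_p$. We do not require $s_p$ to be injective.

\begin{claim}
$\P$ is $\sigma$-centered.
\end{claim}

\begin{proof}[Proof of Claim]
Let $W$ be the disjoint union of $\kappa$, $\mathcal F \times \kappa$ and $\mathcal F$. To $p \in \P$ associate the finite partial function $\tau_p$ on $W$ which equals $s_p$ on $\kappa$, equals $c_p$ on $\mathcal F \times \kappa$, and sends each $f$ occurring in $\dom(c_p)$ to
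\[
\{ (c_p(f,\alpha), s_p(\alpha), s_p(f(\alpha))) \mid (f, \alpha) \in \dom(c_p)\}.
\]
All values lie in a fixed countable set. By Fact \ref{pfacts}(3) it is enough to show that finitely many conditions $p_0, \dots, p_m$ have a common extension whenever they have the same length $n$ and $\bigcup_j \tau_{p_j}$ is a function.

Consider $(n, \bigcup_j a_{p_j}, \bigcup_j s_{p_j}, \bigcup_j c_{p_j})$. Only (3) needs checking, so suppose $c_{p_j}(f, \alpha) = c_{p_k}(f, \alpha')$. Since $\tau_{p_j}(f) = \tau_{p_k}(f)$, there is an $\alpha''$ with $c_{p_j}(f, \alpha'') = c_{p_k}(f, \alpha')$ and
\[
(s_{p_j}(\alpha''), s_{p_j}(f(\alpha''))) = (s_{p_k}(\alpha'), s_{p_k}(f(\alpha'))).
\]
Now apply (3) in $p_j$ to $\alpha$ and $\alpha''$.
\end{proof}

The next claim is the only place where we use that the members of $\mathcal F$ are increasing.

\begin{claim} \label{separate}
Every $p \in \P$ has an extension $q$ such that $n_q = n_p + 1$ and $s_q$ is injective.
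\end{claim}

\begin{proof}[Proof of Claim]
Keep $a_p$ and $c_p$, and let $s_q(\alpha) = s_p(\alpha)^\frown \langle |a_p \cap \alpha| \rangle$. This is injective. To verify (3), let $\alpha < \alpha'$ and $c_p(f, \alpha) = c_p(f, \alpha')$. If $s_p(\alpha) \neq s_p(\alpha')$ then the two pairs stay parallel. Otherwise $s_p(f(\alpha)) = s_p(f(\alpha'))$ as well. Since $f(\alpha) < f(\alpha')$, we get $s_q(\alpha) \lex s_q(\alpha')$ and $s_q(f(\alpha)) \lex s_q(f(\alpha'))$, with first difference at $n_p$ in both cases.
\end{proof}

Any ordinal below $\kappa$ can be added to $a_p$. Once $\alpha, f(\alpha) \in a_p$, an uncolored pair $(f, \alpha)$ can be given an unused color. Together with Claim \ref{separate}, this shows that the sets
\[
\{p \mid \alpha, \alpha' \in a_p, \ n_p \geq m, \ s_p \text{ is injective}\} \quad \text{and} \quad \{p \mid (f, \beta) \in \dom(c_p)\}
\]
are dense for all $\alpha, \alpha' < \kappa$, $m < \omega$, $f \in \mathcal F$ and $\beta \in \dom(f)$. Let $G$ be a filter meeting these $\kappa$ many sets. Let $x_\alpha$ be the union of the $s_p(\alpha)$ for $p \in G$, and let $c_f(\alpha)$ be the common value of the $c_p(f, \alpha)$ for $p \in G$. The $x_\alpha$ are distinct points of $\baire$. If $\alpha \neq \alpha'$ and $c_f(\alpha) = c_f(\alpha')$, then some $p \in G$ colors both $(f,\alpha)$ and $(f,\alpha')$ and has $s_p(\alpha) \neq s_p(\alpha')$. The conclusion follows from (3) for this $p$.
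\end{proof}

\section{The Hitting Principle} \label{hitting}

We now describe the families to which Lemma \ref{representation} will be applied.

\begin{definition}
Let $\lambda \geq \omega_2$ be regular. A {\em block system} on $\lambda$ is a set $I$ of nonempty finite subsets of $\lambda$ such that any two distinct $a, b \in I$ satisfy $\max a < \min b$ or $\max b < \min a$. The principle $\Hit(\lambda)$ asserts that there is a family $\mathcal I$ of at most $\lambda$ block systems on $\lambda$ such that every block system on $\lambda$ of size $\lambda$ has uncountable intersection with some $I \in \mathcal I$.
\end{definition}

To apply $\Hit(\lambda)$ to sets of reals of size greater than $\lambda$ we need a weak form of covering.

\begin{definition}
For $\lambda \leq \kappa$, let $\Cov(\lambda, \kappa)$ assert that there is a family $\mathcal D$ of at most $\kappa$ subsets of $\kappa$, each of size $\lambda$, such that every subset of $\kappa$ of size $\kappa$ has $\lambda$ many points in some $D \in \mathcal D$.
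\end{definition}

\begin{lemma} \label{covering}
Let $\omega_2 \leq \lambda \leq \kappa$ be cardinals with $\lambda$ regular. Then $\Cov(\lambda, \kappa)$ holds if $\lambda = \kappa$, if $\kappa < \aleph_{\omega_2}$, or if $0^\sharp$ does not exist.
\end{lemma}

\begin{proof}
If $\lambda = \kappa$ take $\mathcal D = \{\kappa\}$.

Suppose $\kappa < \aleph_{\omega_2}$. We show by induction on cardinals $\rho \in [\lambda, \kappa]$ that there are at most $\rho$ subsets of $\rho$ of size $\lambda$ such that every subset of $\rho$ of size $\lambda$ has $\lambda$ many points in one of them. This is trivial for $\rho = \lambda$. If $\rho > \lambda$ then $\cf(\rho) \neq \lambda$, so every subset of $\rho$ of size $\lambda$ has $\lambda$ many points below some $\nu < \rho$. For each $\nu \in [\lambda, \rho)$ copy the family for $|\nu|$ onto $\nu$, and take the union of these families.

Finally suppose that $\lambda < \kappa$ and $0^\sharp$ does not exist. Let $\mathcal D$ consist of the bounded constructible subsets of $\kappa$ of size $\lambda$. These lie in $L_\kappa$, so $|\mathcal D| \leq \kappa$. The first $\lambda$ elements of a subset of $\kappa$ of size $\kappa$ are bounded in $\kappa$, and so are contained in a member of $\mathcal D$ by Fact \ref{innerfacts}(3).
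\end{proof}

\begin{lemma} \label{functions}
Assume $\Hit(\lambda)$ and $\Cov(\lambda, \kappa)$. There is a family $\mathcal F$ of at most $\kappa$ increasing partial functions from $\kappa$ to $\kappa$ such that every countable-to-one function $g \subseteq \kappa \times \kappa$ of size $\kappa$ has uncountable intersection with some $f \in \mathcal F$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ witness $\Hit(\lambda)$. Let $\mathcal D$ be a witness to $\Cov(\lambda, \kappa)$, moved to $\kappa \times \kappa$ by a bijection, and fix an injective enumeration in type $\lambda$ of each of its members. For each $\gamma \leq \kappa$ of cofinality $\lambda$ fix a nondecreasing $\pi_\gamma : \gamma \to \lambda$ with unbounded range.

Consider $D = \{(\alpha_i, \beta_i) \mid i < \lambda\} \in \mathcal D$ and ordinals $\gamma_0, \gamma_1 \leq \kappa$ of cofinality $\lambda$. For those $i$ with $\alpha_i < \gamma_0$ and $\beta_i < \gamma_1$ put
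\[
a(i) = \{i, \pi_{\gamma_0}(\alpha_i), \pi_{\gamma_1}(\beta_i)\}.
\]
Given also $I \in \mathcal I$ and $k < 3$, let
\[
f = \{(\alpha_i, \beta_i) \mid a(i) \in I \text{ and } |a(i) \cap i| = k\}.
\]
If distinct $i, i'$ both contribute to $f$ then $a(i) \neq a(i')$, because $i$ is determined by $a(i)$ and $k$. So one of these sets, say $a(i)$, lies entirely below the other. It follows that $\alpha_i < \alpha_{i'}$ and $\beta_i < \beta_{i'}$. Hence $f$ is an increasing function. Let $\mathcal F$ be the family of all such $f$, as $D, \gamma_0, \gamma_1, I$ and $k$ vary. It has size at most $\kappa$.

Now let $g$ be given and choose $D \in \mathcal D$, enumerated as above, with $|g \cap D| = \lambda$. Since $g$ is countable-to-one, $g \cap D$ contains an injection of size $\lambda$. Every injective $\lambda$-sequence of ordinals has an increasing subsequence of length $\lambda$, by the relation $\lambda \to (\lambda, \omega)^2$. So there is an unbounded $U \subseteq \lambda$ such that $(\alpha_i, \beta_i) \in g$ for $i \in U$, and both $i \mapsto \alpha_i$ and $i \mapsto \beta_i$ are increasing on $U$. Let $\gamma_0 = \sup_{i \in U} \alpha_i$ and $\gamma_1 = \sup_{i \in U} \beta_i$. These have cofinality $\lambda$, and $\min a(i)$ tends to $\lambda$ along $U$. After thinning out $U$ we may assume that $\{a(i) \mid i \in U\}$ is a block system of size $\lambda$ and that $|a(i) \cap i|$ has a constant value $k$ on $U$. Some $I \in \mathcal I$ contains uncountably many of these $a(i)$, and the corresponding $f$ has uncountable intersection with $g$.
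\end{proof}

\begin{corollary} \label{starfails}
$\Hit(\omega_2)$ implies that $(*)$ fails.
\end{corollary}

\begin{proof}
Let $\mathcal F$ be given by Lemma \ref{functions} for $\lambda = \kappa = \omega_2$. For $f \in \mathcal F$ and $\nu < \omega_2$, the injection $f \hook \nu$ has size at most $\aleph_1$, so we may extend it to an injection from $\omega_2$ to $\omega_2$. Every injection $h : \omega_2 \to \omega_2$ agrees uncountably often with one of these $\aleph_2$ many functions.
\end{proof}

We now combine Lemmas \ref{representation} and \ref{functions}. Item (3) below is not needed later. It shows that the same obstruction applies to Lipschitz maps, and is a $\kappa$-sized analogue of the Lipschitz avoiding of \cite[Section 6]{Switzer}.

\begin{theorem} \label{counterexample}
Assume $\Hit(\lambda)$, $\Cov(\lambda, \kappa)$ and $\kappa < \mfp$.
\begin{enumerate}
\item There is a $\kappa$-dense $A \subseteq \R$ with no decreasing function $h \subseteq A \times A$ of size $\kappa$. In particular $\BA_\kappa$ fails.
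\item There are $2^\kappa$ pairwise nonisomorphic $\kappa$-dense subsets of $\R$.
\item There are $\kappa$-dense $A', B' \subseteq \baire$ such that no subset of $A'$ of size $\kappa$ has a Lipschitz injection into $B'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\mathcal F$ from Lemma \ref{functions}, and then the points $x_\alpha$ and colorings $c_f$ from Lemma \ref{representation}.

(1) The order $(\baire, \lex)$ embeds into $\R$: send $x$ to the real with binary expansion $0.1^{x(0)}01^{x(1)}0\cdots$. Let $r_\alpha$ be the image of $x_\alpha$ and put
\[
A = \{r_\alpha + q \mid \alpha < \kappa, \ q \in \Q\}.
\]
A real has only countably many representations of the form $r_\alpha + q$, so $A$ is $\kappa$-dense.

Suppose $h \subseteq A \times A$ is decreasing and has size $\kappa$. For each $\alpha$ such that $r_\alpha + \Q$ meets $\dom(h)$, choose $q_\alpha, q'_\alpha \in \Q$ and $g(\alpha) < \kappa$ with
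\[
h(r_\alpha + q_\alpha) = r_{g(\alpha)} + q'_\alpha.
\]
The function $g$ has size $\kappa$. It is countable-to-one, since $\alpha$ is determined by $g(\alpha)$, $q_\alpha$ and $q'_\alpha$. Choose $f \in \mathcal F$ with $f \cap g$ uncountable. There are distinct $\alpha, \alpha' \in \dom(f \cap g)$ with
\[
(c_f(\alpha), q_\alpha, q'_\alpha) = (c_f(\alpha'), q_{\alpha'}, q'_{\alpha'}),
\]
say with $r_\alpha < r_{\alpha'}$. By Lemma \ref{representation} we have $r_{g(\alpha)} < r_{g(\alpha')}$. So $h$ preserves the order of $r_\alpha + q_\alpha$ and $r_{\alpha'} + q_{\alpha'}$, a contradiction. In particular $A$ is not isomorphic to $-A$.

(2) Let $A_0 = A$ and $A_1 = -A$. By (1), no order of size $\kappa$ embeds into both. For $z \in 2^\omega$ let $X_z \subseteq \R$ agree with $A_{z(n)}$ on the interval $(2n, 2n+1)$, for each $n < \omega$, and with $A_0 \cup A_1$ elsewhere. This set is $\kappa$-dense. Say that a nonempty open interval $U$ has {\em type} $j < 2$ for $X_z$ if no subset of $X_z \cap U$ of size $\kappa$ embeds into $A_{1-j}$. The maximal intervals having a type are exactly the intervals $(2n, 2n+1)$, and the only type of the $n$th one is $z(n)$. An isomorphism from $X_z$ to $X_{z'}$ extends to an order automorphism of $\R$, which respects types, so $z = z'$. Finally $\cc = 2^\kappa$ by Fact \ref{pfacts}(2).

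(3) Let $y_\alpha(k)$ code the pair $(x_\alpha(2k), x_\alpha(2k+1))$, so that $\Delta(y_\alpha, y_{\alpha'}) = \lfloor \Delta(x_\alpha, x_{\alpha'})/2 \rfloor$ for $\alpha \neq \alpha'$. The sets
\[
A' = \{s^\frown x_\alpha \mid s \in \omega^{<\omega}, \ \alpha < \kappa\}, \qquad B' = \{t^\frown y_\alpha \mid t \in \omega^{<\omega}, \ \alpha < \kappa\}
\]
are $\kappa$-dense. Let $h \subseteq A' \times B'$ be an injection of size $\kappa$. Arguing as in (1), with finite sequences in place of rationals, we find $f \in \mathcal F$, sequences $s,t$, and uncountably many $\alpha$ of a single $c_f$-color such that $h(s^\frown x_\alpha) = t^\frown y_{f(\alpha)}$. Two of these satisfy $d := \Delta(x_\alpha, x_{\alpha'}) > 2|t|$. The points $s^\frown x_\alpha$ and $s^\frown x_{\alpha'}$ first differ at $|s| + d$, while their images first differ at $|t| + \lfloor d/2 \rfloor < d$. So $h$ is not Lipschitz.
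\end{proof}

\section{Reflection and Square} \label{square}

Throughout this section $\mu$ is an uncountable cardinal, $\lambda = \mu^+$, and $\theta < \mu$ is an infinite regular cardinal different from $\cf(\mu)$. At least one of $\omega$ and $\omega_1$ is such a $\theta$. The case to keep in mind is $\theta = \omega$, $\mu = \omega_1$, $\lambda = \omega_2$. The choice of $\theta$ gives the following.
\begin{equation} \label{bounded}
\text{Every function from $\theta$ to $\mu$ is bounded on a cofinal subset of $\theta$.}
\end{equation}
Indeed the whole function is bounded if $\theta < \cf(\mu)$, and the pigeonhole principle applies if $\theta > \cf(\mu)$.

For $0 < \gamma < \lambda$ fix a map $e_\gamma$ from $\mu$ onto the nonempty finite subsets of $\gamma$. Call $P \subseteq \lambda$ {\em discrete} if $\sup(P \cap \gamma) < \gamma$ for all $\gamma \in P$. For discrete $P$ and $i < \mu$ let
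\[
I(P, i) = \{ e_\gamma(i) \mid \gamma \in P \text{ and } \min e_\gamma(i) > \sup(P \cap \gamma)\}.
\]
If $\gamma < \gamma'$ both contribute to $I(P,i)$ then $\max e_\gamma(i) < \gamma < \min e_{\gamma'}(i)$. So $I(P,i)$ is a block system, and distinct ordinals contribute distinct blocks.

A set $K$ of nonempty finite sets of ordinals is {\em cofinal in} a limit ordinal $\gamma$ if for every $\nu < \gamma$ some $a \in K$ is contained in the interval $(\nu, \gamma)$. If $J$ is a block system on $\lambda$ of size $\lambda$, then
\[
E(J) = \{\gamma < \lambda \mid \gamma \text{ is a limit and $J$ is cofinal in } \gamma\}
\]
is club in $\lambda$.

\subsection{The Case of a Nonreflecting Stationary Set}

We treat this case first because the argument for square sequences relies on it.

\begin{theorem} \label{reflection}
Suppose that $T \subseteq S^\lambda_\theta$ is stationary, $\sigma < \mu$ is an infinite cardinal, and $T$ reflects at no $\delta < \lambda$ with $\cf(\delta) > \sigma$. Then $\Hit(\lambda)$ holds.
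\end{theorem}

\begin{proof}
We begin with a familiar property of nonreflecting sets.

\begin{claim} \label{discrete}
For each $\delta < \lambda$ there are discrete sets $P^\delta_j$, $j < \sigma$, whose union is $T \cap \delta$.
\end{claim}

\begin{proof}[Proof of Claim]
We use induction on $\delta$, the case $\delta = 0$ being trivial. At a successor step at most one point is added, and it forms a discrete set by itself. If $\delta$ is a limit with $\cf(\delta) \leq \sigma$, then $T \cap \delta$ is a union of at most $\sigma$ sets of the form $T \cap \nu$ with $\nu < \delta$, hence of $\sigma$ many discrete sets.

If $\cf(\delta) > \sigma$, take a club $C \subseteq \delta$ which contains $0$ and misses $T$. Let $P^\delta_j$ be the union of the sets $P^{\nu'}_j \cap (\nu, \nu')$, where $\nu < \nu'$ are consecutive elements of $C$. These sets cover $T \cap \delta$. For $\gamma \in P^\delta_j \cap (\nu, \nu')$ we have
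\[
\sup(P^\delta_j \cap \gamma) \leq \max\{\nu, \sup(P^{\nu'}_j \cap \gamma)\} < \gamma,
\]
so $P^\delta_j$ is discrete.
\end{proof}

We show that the $\lambda$ many systems $I(P^\delta_j, i)$ witness $\Hit(\lambda)$. Suppose instead that a block system $J$ of size $\lambda$ has countable intersection with each of them.

Let $\gamma \in T \cap E(J)$. Choose a $\theta$-sequence of members of $J$ contained in $\gamma$ whose minima increase to $\gamma$, and apply (\ref{bounded}) to their indices under $e_\gamma$. This gives an $l(\gamma) < \mu$ such that $J \cap \{e_\gamma(i) \mid i < l(\gamma)\}$ is cofinal in $\gamma$. There is a set $T' \subseteq T \cap E(J)$ of size $\mu$ on which $l(\gamma)$ has a constant value $l$. Fix $\delta < \lambda$ above $T'$.

Every $\gamma \in T'$ lies in some $P^\delta_j$. Since $\sup(P^\delta_j \cap \gamma) < \gamma$, there is an $i < l$ such that $\gamma$ contributes a member of $J$ to $I(P^\delta_j, i)$. By the assumption on $J$, each pair $(j, i)$ arises in this way from only countably many $\gamma$. Thus
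\[
\mu = |T'| \leq \sigma \cdot |l| \cdot \aleph_0 < \mu,
\]
a contradiction.
\end{proof}

\subsection{The Case of $\square(\lambda)$}

In view of Theorem \ref{reflection} we may now assume that stationary sets reflect. Reflection will let us collect, along a single $C_\delta$, blocks which were found below many different ordinals $\alpha$.

\begin{theorem} \label{squaretheorem}
$\square(\lambda)$ implies $\Hit(\lambda)$.
\end{theorem}

\begin{proof}
By Theorem \ref{reflection} we may assume the following.
\begin{equation} \label{refl}
\begin{gathered}
\text{For every stationary $T \subseteq S^\lambda_\theta$ and every infinite cardinal $\sigma < \mu$,}\\
\text{$T$ reflects at some $\delta < \lambda$ with $\cf(\delta) > \sigma$.}
\end{gathered}
\end{equation}
Let $\langle C_\alpha \mid \alpha < \lambda \text{ a limit} \rangle$ witness $\square(\lambda)$. A {\em gap} of $C_\alpha$ is an interval $(\nu, \gamma)$ where $\nu < \gamma$ are consecutive elements of $C_\alpha$. Let $P_\alpha$ be the set of the upper endpoints $\gamma$ of these gaps. It is discrete. If $(\nu, \gamma)$ is a gap of $C_\alpha$ and $e_\gamma(i) \subseteq (\nu, \gamma)$, then $e_\gamma(i) \in I(P_\alpha, i)$.

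We show that the systems $I(P_\alpha, i)$ witness $\Hit(\lambda)$. Let $J$ be a block system of size $\lambda$, and let $J_\alpha$ be the set of members of $J$ which are contained in a gap of $C_\alpha$. The following claim is a form of the standard fact that square sequences are nontrivial in the sense of \cite{Todorcevic87}.

\begin{claim}
The set $S = \{\alpha \in S^\lambda_\theta \mid J_\alpha \text{ is cofinal in } \alpha\}$ is stationary.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise $S^\lambda_\theta \setminus S$ is stationary. By Fodor's lemma there are $\xi < \lambda$ and an unbounded $B \subseteq S^\lambda_\theta$ such that, for all $\alpha \in B$, we have $\min C_\alpha \leq \xi < \alpha$ and no member of $J_\alpha$ is contained in $(\xi, \alpha)$.

Let $\alpha \in B$ and let $a \in J$ be contained in $(\xi, \alpha)$. The closed set $C_\alpha$ has points on both sides of $a$, and $a$ lies in none of its gaps. Hence $C_\alpha$ meets $[\min a, \max a]$. It follows that every $\varepsilon \in E(J) \cap (\xi, \alpha)$ is a limit point of $C_\alpha$, and so $C_\varepsilon = C_\alpha \cap \varepsilon$.

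As $B$ is unbounded, we get $C_\varepsilon = C_{\varepsilon'} \cap \varepsilon$ for all $\varepsilon < \varepsilon'$ in $E(J)$ above $\xi$. The union $C$ of these sets $C_\varepsilon$ is club in $\lambda$. A limit point $\zeta < \lambda$ of $C$ is a limit point of one such $C_\varepsilon$ with $\varepsilon > \zeta$, so $C \cap \zeta = C_\varepsilon \cap \zeta = C_\zeta$. Thus $C$ is a thread, which is impossible.
\end{proof}

Let $\alpha \in S$. Choose a $\theta$-sequence of members of $J_\alpha$ whose minima increase to $\alpha$. Write each of them as $e_\gamma(i)$, where $\gamma$ is the upper endpoint of the gap containing it. Applying (\ref{bounded}) to the indices $i$, we obtain an $l(\alpha) < \mu$ such that
\[
J \cap \bigcup_{i < l(\alpha)} I(P_\alpha, i) \text{ is cofinal in } \alpha.
\]
Since $\mu < \lambda$, there is a stationary $T \subseteq S$ on which $l(\alpha)$ has a constant value $l$. By (\ref{refl}), $T$ reflects at some $\delta$ with $\cf(\delta) > |l| + \aleph_0$.

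Unboundedly many $\alpha < \delta$ belong to $T$ and are limit points of $C_\delta$. For each of them $C_\alpha = C_\delta \cap \alpha$. Hence $P_\alpha = P_\delta \cap \alpha$, and $I(P_\alpha, i) \subseteq I(P_\delta, i)$ for all $i$. Consequently $J \cap \bigcup_{i < l} I(P_\delta, i)$ is cofinal in $\delta$, and so has size at least $\cf(\delta) > |l| + \aleph_0$. Therefore $J \cap I(P_\delta, i)$ is uncountable for some $i < l$.
\end{proof}

\section{Consistency Strength} \label{strength}

It remains to assemble the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{starintro}]
By Corollary \ref{starfails}, $(*)$ implies that $\Hit(\omega_2)$ fails. Theorem \ref{reflection}, with $\mu = \omega_1$ and $\theta = \sigma = \omega$, then shows that every stationary subset of $S^{\omega_2}_\omega$ reflects. Theorem \ref{squaretheorem} shows that $\square(\omega_2)$ fails, so $\omega_2$ is weakly compact in $L$ by Fact \ref{innerfacts}(1). Finally, $(**)$ implies $(*)$, and the conjunction of $(A)$ and $(B)$ is equivalent to $(**)$ by \cite[Section 2]{Krueger}.
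\end{proof}

\begin{proof}[Proof of Theorem \ref{exampleintro}]
Theorem \ref{squaretheorem} gives $\Hit(\kappa)$, and $\Cov(\kappa, \kappa)$ is trivial. Apply Theorem \ref{counterexample}. An order of size $\kappa$ embedding into both $A$ and its reverse would give a decreasing function $h \subseteq A \times A$ of size $\kappa$.
\end{proof}

The same argument applies to cardinals below $\kappa$.

\begin{corollary} \label{nosquares}
Suppose that $\aleph_2 \leq \kappa < \mfp$ and that $\BA_\kappa$ holds. If $\kappa < \aleph_{\omega_2}$, or if $0^\sharp$ does not exist, then $\square(\lambda)$ fails for every successor cardinal $\lambda$ with $\omega_2 \leq \lambda \leq \kappa$.
\end{corollary}

\begin{proof}
Lemma \ref{covering} gives $\Cov(\lambda, \kappa)$. So $\Hit(\lambda)$ fails by Theorem \ref{counterexample}, and then $\square(\lambda)$ fails by Theorem \ref{squaretheorem}.
\end{proof}

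\begin{proof}[Proof of Theorem \ref{mainintro}]
If $0^\sharp$ exists then (1) holds by Fact \ref{innerfacts}(3). If it does not, then $\square(\omega_2)$ fails by Corollary \ref{nosquares}, and (1) holds by Fact \ref{innerfacts}(1).

Now let $\kappa \geq \aleph_3$, and suppose that $\kappa < \aleph_{\omega_2}$ or that $0^\sharp$ does not exist. By Corollary \ref{nosquares}, $\square(\omega_2)$ and $\square(\omega_3)$ both fail. Fact \ref{innerfacts}(2) gives an inner model with a proper class of strong cardinals, which proves (3). It also proves (2), because the existence of such a model implies that $0^\sharp$ exists.
\end{proof}

\begin{remark}
Moore and Todor\v{c}evi\'c \cite{MT} built a model with an $\aleph_2$-dense set which does not embed into its reverse in any outer model with the same $\omega_2$. Our proofs produce such a set in every model of $\square_{\omega_1} + \mfp > \aleph_2$. Indeed, a $\square_{\omega_1}$-sequence partitions $S^{\omega_2}_\omega$ into $\aleph_1$ many nonreflecting sets, according to the order type of $C_\alpha$. Apply Claim \ref{discrete} to each of them, and build $A$ from all the resulting block systems. In an outer model with the same $\omega_2$ one of these sets is stationary. The proofs of Theorem \ref{reflection}, Lemma \ref{functions} and Theorem \ref{counterexample}(1) then apply there to the ground model objects.
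\end{remark}

\section{Open Questions} \label{questions}

The hypothesis $\kappa < \mfp$ enters the proof of Theorem \ref{mainintro} only through Lemma \ref{representation}. We would most like to know whether it can be dropped. Switzer \cite{Switzernote} has shown that the usual iterations for $\BA_{\aleph_1}$ force $\mfp > \aleph_1$, which suggests that a negative answer to the next question would need forcing of a different kind.

\begin{question}
Does $\BA_{\aleph_2}$, with $\cc > \aleph_2$, imply that $\square(\omega_2)$ fails?
\end{question}

We also do not know whether our bound at $\aleph_2$ is exact.

\begin{question}
Does $(*)$ imply that $\omega_2$ is a limit of weakly compact cardinals in $L$?
\end{question}

Finally, by Theorem \ref{counterexample}, a positive answer to the last question would refute $\MA_\lambda + \BA_\lambda$ outright.

\begin{question}
Is $\Hit(\lambda)$ a theorem of $\ZFC$ for $\lambda = \omega_3$, or for $\lambda = \aleph_{\omega+1}$?
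\end{question}

\end{document}
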